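\documentclass[prd,aps,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm,enumerate}
\newcommand{\x}{\bm{x}}
\newcommand{\n}{\bm{n}}
\newcommand{\w}{\bm{w}}
\newcommand{\G}{\bm{G}}
\newcommand{\om}{\bm{\omega}}
\newcommand{\omb}{\bar{\bm{\omega}}}
\newcommand{\Ro}{R_{\rm out}}

\begin{document}

\title{Does the gap between black hole shadows close?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Kastor-Traschen spacetime, observers on the symmetry plane of two identical coalescing black holes are known never to see the shadows merge. We prove that shadows of different black holes are separated by a positive angle for any number, masses and positions of the holes, and for every observer at negative cosmological time. We then show that, contrary to what has been expected, the gap does not close even in the infinite future. The image freezes into a pattern carried by the generators of the final event horizon. This pattern contains every one of the original holes, and the light between them is redshifted at the rate of the surface gravity. For an equal-mass binary of total mass $M$ and Hubble constant $H$, the final half-width of the gap, relative to the radius of the whole image seen from afar, is asymptotic to $\sqrt2\pi HM/\sinh(\sqrt2\pi)$ as $HM\to0$. The number of visible black holes never decreases along a world line, but it is not conserved.
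\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{INTRODUCTION}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

When black holes coalesce, their horizons join into one. Nobody outside can watch this happen. An outside observer sees shadows, which are determined by the past light cone and, for eternal black holes, are images of white holes. Whether the shadows also join is therefore a separate question.

Shadows of binaries have been computed for static and stationary solutions \cite{Yumoto,ShipleyDolan,Daza,Cunha} and for simulated mergers \cite{Bohn}. An exact model of coalescence is the Kastor-Traschen (KT) solution \cite{KT}, whose horizons were studied in Refs.~\cite{BHKT,Ida}. Nitta, Chiba and Sugiyama \cite{Nitta} found numerically that its shadows merge. Yumoto \textit{et al.} \cite{Yumoto} attributed this to low resolution and found a thin gap up to the last time they computed.

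The closest work to ours is that of Okabayashi, Asaka and Nakao \cite{OAN}. For two identical black holes they proved that the symmetry plane does not meet a white hole, so that observers on this plane see no merger. They left other observers open and suggested that the number of shadows might be conserved. On the basis of Ref.~\cite{Yumoto}, they also stated that the gap narrows without limit. Later analytic studies of dynamical shadows, such as Ref.~\cite{Koga}, concern a single black hole, and to our knowledge these questions have not been settled.

In this paper we settle them without assuming any symmetry. We first show that shadows of different black holes never touch. Our main result is that the gap between them does not tend to zero at late times: the image freezes, and both the shadows and the gap keep a finite size. The freezing resembles that of the image of a collapsing star \cite{AmesThorne,Yoshino}, but here the frozen pattern records where the generators of the event horizon come from. (A relation between horizon generators and shadow rays was discussed for extreme mass ratios in Ref.~\cite{Emparan}.) It also follows that the number of shadows is not conserved, whether one counts visible black holes or connected dark domains.

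Section~\ref{sec:KT} gives the null geodesic equations, and Sec.~\ref{sec:one} collects the facts that we need about one particle. The general case is treated in Sec.~\ref{sec:N}. In Sec.~\ref{sec:two} we return to two identical particles and find the final width of the gap. Section~\ref{sec:end} contains concluding remarks, and two longer arguments are given in the Appendices. The speed of light and Newton's constant are set to one.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kastor-Traschen solution}
\label{sec:KT}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The KT metric solves the Einstein-Maxwell equations with cosmological constant $3H^2>0$. In contracting coordinates it reads
\begin{align}
g=-U^{-2}d\tau^2+U^2\,d\x\cdot d\x,\qquad U=u+V,\qquad u=-H\tau,\qquad V=\sum_{i=1}^N\frac{M_i}{r_i},
\end{align}
where $M_i>0$, $r_i=|\x-\x_i|$, and the points $\x_i$ are distinct. We put $M=\sum_iM_i$. For constant $\mu>0$, the metric is invariant under
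\begin{align}
(\x,\x_i,u)\to(\mu\x,\mu\x_i,u/\mu). \label{scale}
\end{align}
Throughout, we work in the domain $u>0$. It is free of singularities and, when the holes coalesce, contains every event of the chart outside the final black hole. Note that $u$ increases toward the past.

By a \emph{ray} we mean a past-directed null geodesic. Let $s$ be its Euclidean arc length, $\n$ its Euclidean unit tangent, and $\nu$ the frequency measured by observers at constant $\x$. Hamilton's equations for $-p_\tau=|\bm p|/U^2$, with $\nu=|\bm p|/U$, give (see also Ref.~\cite{Casey})
\begin{align}
\frac{d\x}{ds}=\n,\qquad
\frac{d\n}{ds}=\frac2U\left[\nabla V-(\n\cdot\nabla V)\n\right],\qquad
\frac{du}{ds}=HU^2,\qquad
\frac{d\ln\nu}{ds}=\frac{\n\cdot\nabla V}{U}-HU. \label{ray}
\end{align}
The affine parameter obeys $d\lambda=U\,ds/\nu$. The sky of an event is the sphere of initial directions $\n$. A change of the observer's velocity acts on it by aberration, which is a diffeomorphism.

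Every causal curve satisfies
\begin{align}
\left|\frac{d\x}{du}\right|\le\frac1{HU^2}\le\min\left(\frac1{Hu^2},\ \frac{r_i^2}{HM_i^2}\right). \label{speed}
\end{align}
Hence $\x$ and all $1/r_i$ stay bounded on compact intervals of $u>0$. The slices of constant $u$ are therefore Cauchy surfaces of our domain, and every ray extends to all $u>0$.

We will also use scale-invariant variables, as was done for radial rays in Ref.~\cite{BHKT}. Choose an origin, write $\x=r\om$ with $|\om|=1$, and define
\begin{align}
a=ur,\qquad v=rV,\qquad \G=r^2\nabla V,\qquad \cos\psi=-\n\cdot\om,\qquad d\sigma=ds/r .
\end{align}
Equation~\eqref{ray} becomes
\begin{align}
&\frac{dr}{d\sigma}=-r\cos\psi,\qquad
\frac{d\om}{d\sigma}=\n+\om\cos\psi,\qquad
\frac{da}{d\sigma}=H(a+v)^2-a\cos\psi,\nonumber\\
&\frac{d\n}{d\sigma}=\frac{2\left[\G-(\n\cdot\G)\n\right]}{a+v},\qquad
\frac{d\ln\nu}{d\sigma}=\frac{\n\cdot\G}{a+v}-H(a+v). \label{sys}
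\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Case of one particle}
\label{sec:one}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For one particle at the origin, $v=M$ and $\G=-M\om$. The spacetime is Reissner-Nordstr\"om-de Sitter, with areal radius $R=a+M$ and static metric function $f=(1-M/R)^2-H^2R^2$. For $4HM<1$, the outer horizon, the cosmological horizon and the surface gravity of the former are
\begin{align}
\Ro=\frac{1-k}{2H},\qquad R_{\rm cos}=\frac{1+k}{2H},\qquad \kappa=Hk,\qquad\text{where}\quad k=\sqrt{1-4HM}.
\end{align}
Equation~\eqref{sys} gives
\begin{align}
\frac{dR}{d\sigma}=HR^2-(R-M)\cos\psi,\qquad
\frac{d\psi}{d\sigma}=\left(1-\frac{2M}R\right)\sin\psi,\qquad
\left|\frac{d\om}{d\sigma}\right|=\sin\psi. \label{one}
\end{align}

We measure the deviation from the fixed point $(R,\psi)=(\Ro,0)$ by
\begin{align}
\xi=(a+M-\Ro,\ \w),\qquad \w=\n+\om. \label{xi}
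\end{align}
We have $\cos\psi=1-|\w|^2/2$, $\n+\om\cos\psi=\w-|\w|^2\om/2$ and $\om+\n\cos\psi=\w-|\w|^2\n/2$. Since $2H\Ro-1=1-2M/\Ro=-k$, it follows that
\begin{align}
\frac{d\xi}{d\sigma}=-k\xi+{\cal O}(|\xi|^2),\qquad
\frac{d\om}{d\sigma}={\cal O}(|\xi|),\qquad
\frac{d\ln\nu}{d\sigma}=k+{\cal O}(|\xi|). \label{sink}
\end{align}
Thus $\xi=0$ is an attractor. By Eq.~\eqref{one}, it attracts every ray with $\psi=0$ and $M\le R\le1/(2H)$.

Now take an observer in the direction $\om_o$ at a radius $R_o$ with $2M<R_o<R_{\rm cos}$. The impact parameter $b=R\sin\psi/{\cal E}$, where ${\cal E}=1-M/R-HR\cos\psi$, is conserved, and
\begin{align}
\left(\frac{dR}{d\sigma}\right)^2=R^2{\cal E}^2\left(1-\frac{b^2f}{R^2}\right).
\end{align}
Between the horizons ${\cal E}>0$, and $f/R^2$ attains its maximum $b_c^{-2}$ at $R=2M$, where $b_c=4M/\sqrt{1-16H^2M^2}$. Let $\cal C$ be the open disk of the sky defined by $dR/d\sigma<0$ and $b<b_c$. Rays in directions outside its closure reach $R=\infty$.

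For a direction in $\cal C$, the radius decreases to $\Ro$, and $dR/d\sigma<0$ then forces $\psi\to0$. Hence $\xi\to0$, and $\om$ tends to
\begin{align}
L(\n)=\om_o\cos\varphi(b)+\bm e\sin\varphi(b),\qquad
\varphi(b)=\int_{\Ro}^{R_o}\frac{b\,dR}{R^2\sqrt{1-b^2f/R^2}}, \label{lens}
\end{align}
where $\bm e$ is the unit vector along the part of the initial $\n$ orthogonal to $\om_o$. The angle $\varphi$ increases from $0$ to $\infty$ on $0\le b<b_c$. The continuous map $L$ therefore wraps $\cal C$ infinitely many times around the unit sphere.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Case of $N$ particles}
\label{sec:N}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now take $N\ge2$ particles with arbitrary positions. Section~\ref{sec:past} needs no condition on the masses. Afterwards we assume $4HM<1$, so that the particles are black holes which coalesce into one.

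\subsection{Asymptotic behavior of rays}
\label{sec:past}

We first sort the rays by their origin. By Eq.~\eqref{speed}, every ray has an endpoint $\x_\infty=\lim_{u\to\infty}\x(u)$, and
\begin{align}
|\x(u)-\x_\infty|\le\frac1{Hu}. \label{tail}
\end{align}
At each finite $u$, the position depends continuously on the initial data, and the bound \eqref{tail} is the same for all rays. Hence \emph{the endpoint depends continuously on the initial data}, even at rays which circle a black hole forever. We denote by $\Phi_p(\n)$ the endpoint of the ray that leaves the event $p$ in the direction $\n$.

If $\x_\infty$ is none of the $\x_i$, then $V$ stays bounded, $\nu\propto1/u$ asymptotically, and $d\lambda/du$ tends to a positive constant. The ray is complete and reaches the de Sitter past infinity. We call it \emph{bright}.

If $\x_\infty=\x_i$, Eq.~\eqref{tail} gives
\begin{align}
ur_i\le1/H \label{bound}
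\end{align}
along the whole ray, so the ray never escapes from the $i$th particle. We call it \emph{dark}, and define the shadow of that particle as
\begin{align}
D_i(p)=\Phi_p^{-1}(\x_i).
\end{align}
This agrees with the definition by a distant luminous screen \cite{OAN}. Indeed, for any $A>1/H$, a screen $\min_iur_i=A$ enclosing $p$ is met by all the bright rays and by none of the dark ones.

The sets $D_i(p)$ are preimages of distinct points under a continuous map of the sphere. We conclude that \emph{at every event with $\tau<0$, the shadows $D_1,\dots,D_N$ are pairwise disjoint compact sets}. Any two of them are separated by a positive angle, and every path on the sky from one to another crosses an open bright domain. Since $\Phi_p(\n)$ is also continuous in $p$, the angle has a positive lower bound on each compact segment of a world line. No observer in this domain sees a merger.

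This differs from the static binary with $H=0$, whose two shadows can have a common fractal boundary \cite{ShipleyDolan,Daza}.

\subsection{White holes}
\label{sec:white}

We next identify the rays that come from the white holes, and show that a shadow cannot disappear.

Take $\x_i$ as the origin. Then $v=M_i+{\cal O}(r_i)$ and $\G=-M_i\om+{\cal O}(r_i^2)$. The system \eqref{sys} extends smoothly to $r_i=0$, where it is the one-particle system of mass $M_i$. With $\xi_i$ and $k_i$ defined for this mass,
\begin{align}
\frac{d\xi_i}{d\sigma}=-k_i\xi_i+{\cal O}(|\xi_i|^2+r_i),\qquad
\frac{dr_i}{d\sigma}=-r_i\left[1+{\cal O}(|\xi_i|^2)\right].
\end{align}
If we choose first $\delta_i$ and then $\bar r_i$ small enough, no ray can leave the open set
\begin{align}
{\cal T}_i=\{|\xi_i|<\delta_i,\ r_i<\bar r_i\},
\end{align}
and in it $\xi_i$ and $r_i$ decay exponentially. By Eq.~\eqref{sink}, $\nu$ grows like $e^{k_i\sigma}$, so $d\lambda/d\sigma=(a+v)/\nu$ is integrable. Such a ray reaches the radius $\Ro(M_i)$ at finite affine parameter, that is, it comes out of the $i$th white hole.

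Let $W_i(p)$ be the set of directions whose rays enter ${\cal T}_i$. This image of the white hole is an open subset of $D_i(p)$. The separation found above therefore also holds if shadows are defined as images of white holes.

We need two observations. The first is a capture criterion: there is a $u_i$ such that a ray enters ${\cal T}_i$ if
\begin{align}
\n\ \text{points at}\ \x_i\quad\text{and}\quad ur_i+M_i\le\frac1{2H}\quad\text{at some}\ u\ge u_i. \label{capture}
\end{align}
Indeed, the data with $r_i=0$, $\psi=0$ and $0\le a\le1/(2H)-M_i$ form a compact set, which flows into ${\cal T}_i$ by Sec.~\ref{sec:one}. A neighborhood of this set does the same, and Eq.~\eqref{capture} implies $r_i\le1/(2Hu_i)$.

For the second, let $E$ be either an event, or the closed exterior of a sphere which lies in a slice of constant $u$ and encloses all the particles. For larger $u$, let $K_u$ be the section of the causal past $J^-(E)$ at time $u$. By Eq.~\eqref{speed}, $K_u$ is closed and its Euclidean distance $d(u)$ from $\x_i$ is positive. A nearest point lies on the boundary of $J^-(E)$, and hence on a ray from $E$, which we call a \emph{nearest ray}. At time $u$ it points at $\x_i$. Otherwise we could replace a short final piece of it by a null curve heading straight for $\x_i$ and reach a nearer point of $K_u$.

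Now let $q$ be in the causal future of $p$, and take $E=\{q\}$. If $D_i(p)$ is nonempty, then $d(u)\le1/(Hu)$ for large $u$. The nearest rays from $q$ then have endpoints within $2/(Hu)$ of $\x_i$. The image of $\Phi_q$ is compact, so $D_i(q)$ is nonempty. If $W_i(p)$ is nonempty, then $ud(u)+M_i<1/(2H)$ for large $u$, and Eq.~\eqref{capture} shows that $W_i(q)$ is nonempty. With either definition, \emph{a shadow that has once been seen is never lost}.

\subsection{Event horizon}
\label{sec:horizon}

The purpose of this subsection is to show that every white hole supplies an open set of generators of the final event horizon.

From now on the origin is the center of mass, so that $v=M+{\cal O}(r^{-2})$ and $\G=-M\om+{\cal O}(r^{-2})$ at large $r$. The quantities $\Ro$, $k$ and $\xi$ refer to the total mass. In Appendix~\ref{app:gen} we prove the following statements, for suitable constants $\delta$, $r_*$ and $C$.
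\begin{enumerate}[(a)]
\item A ray with $|\xi|\le\delta$ at $r=r_0\ge r_*$ moves inward to $r_*$, and on the way
\begin{align}
|\xi|\le\delta\,(r/r_0)^{k/2}+Cr^{-2}. \label{decay}
\end{align}
\item For each unit vector $\omb$ there is a unique ray $\gamma_{\omb}$ which comes from $r=\infty$ with $(\xi,\om)\to(0,\omb)$ there. It depends continuously on $\omb$.
\item If a sequence of rays passes through states with $r\to\infty$, $\xi\to0$ and $\om\to\omb$, then their positions and directions at any fixed $u>0$ converge to those of $\gamma_{\omb}$.
\end{enumerate}
The rays $\gamma_{\omb}$ approach $R=\Ro$ in the far future. They are the generators of the event horizon, continued to the past beyond the points where they join it. We will use only the properties (a)--(c).

Let $\Psi(\omb)$ be the endpoint of $\gamma_{\omb}$. The sphere of generators splits into the disjoint compact sets $\hat D_i=\Psi^{-1}(\x_i)$ and the open set $\hat B$ of bright generators. The generators which enter ${\cal T}_i$ form an open set $\hat W_i\subset\hat D_i$.

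To see that $\hat W_i$ is nonempty, we use the argument of Hawking's area theorem \cite{HawkingEllis}. Fix $R_1$ with $\Ro<R_1<1/(2H)$ and $R_1-\Ro\le\delta$. Let $S$ be a large sphere $r=r_0$ at the time $u_0=(R_1-M)/r_0$, and let $E$ be its closed exterior. The area element of $S$ is $(a+v)^2d\Omega$. On the rays which leave $S$ with $\n=-\om$, we have initially $d\om/d\sigma=0$ and
\begin{align}
\frac{d(a+v)}{d\sigma}=HR_1^2-R_1+M+{\cal O}(r_0^{-2})<0 .
\end{align}
These rays thus start with negative expansion. The KT metric satisfies the null convergence condition, so by the Raychaudhuri equation their area element decreases up to the first focal point.

For $u>u_0$, each point of $\partial K_u$ lies on the boundary of $J^-(S)$. It therefore lies on a ray orthogonal to $S$ with no focal point before it (Theorem 9.3.11 of Ref.~\cite{Wald}). This ray starts inward, since the outward ones enter the interior of $J^-(E)$. It follows that
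\begin{align}
{\rm Area}(\partial K_u)\le{\rm Area}(S)=4\pi R_1^2+{\cal O}(r_0^{-2}).
\end{align}
On the other hand, every half-line from $\x_i$ meets $\partial K_u$, and $Ur_i\ge ud(u)+M_i$ on $\partial K_u$. Radial projection from $\x_i$ gives ${\rm Area}(\partial K_u)\ge4\pi[ud(u)+M_i]^2$. For large $r_0$ we obtain
\begin{align}
ud(u)+M_i<\frac1{2H}\qquad\text{for all }u>u_0 .
\end{align}

The nearest ray at $u=u_i$ therefore satisfies Eq.~\eqref{capture}. Let $r_0\to\infty$. By (a), these rays have $\xi\to0$ at $r=\sqrt{r_*r_0}$. By (c), a subsequence of them converges to a generator. The conditions \eqref{capture} at $u=u_i$ are closed, so this generator satisfies them too.

Hence \emph{all of $\hat W_1,\dots,\hat W_N$ are nonempty}. A sphere is connected, so it is not the union of the nonempty disjoint compact sets $\hat D_i$. Hence \emph{$\hat B$ is nonempty as well}.

\subsection{Image at late times}
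\label{sec:late}

We now consider an observer who keeps a fixed distance from the system,
\begin{align}
u\propto e^{-HT},\qquad \x=\frac{R_o-M}{u}\,\om_o,\qquad 2M<R_o<R_{\rm cos}, \label{obs}
\end{align}
with any direction $\om_o$. For large $T$ this world line is timelike. It approaches a static observer of the final black hole, for which $T$ is the Killing time. We write $\Phi_T$, $D_i(T)$ and $W_i(T)$ for the quantities at time $T$, and define $\cal C$ and $L$ with the total mass.

Take any sequences $T_m\to\infty$ and $\n_m\to\n\in{\cal C}$. The rays start with $a=R_o-M$ and $r\to\infty$. On bounded intervals of $\sigma$, their variables $(a,\om,\n)$ therefore converge to those of the one-particle ray with initial direction $\n$. That ray has $(\xi,\om)\to(0,L(\n))$. If $\sigma_m\to\infty$ slowly enough, the states at $\sigma_m$ satisfy the hypothesis of (c), and the rays converge to $\gamma_{L(\n)}$. By the continuity of the endpoint, we obtain our main result,
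\begin{align}
\Phi_T\longrightarrow\Psi\circ L\quad\text{as }T\to\infty,\quad\text{uniformly on compact subsets of }{\cal C}. \label{main}
\end{align}
Moreover, if $\gamma_{L(\n)}$ enters the open set ${\cal T}_i$, so do the rays of the sequence for large $m$.

For directions outside the closure of $\cal C$, use Eq.~\eqref{scale} to keep the observer at $r=1$. All the $\x_i$ then tend to the origin. By Eq.~\eqref{tail}, the endpoint tends to that of the one-particle ray, which is not the origin.

The redshift follows from Eq.~\eqref{sink}. For directions in a compact subset of $\cal C$, the rays reach $|\xi|\le\delta$ within a bounded interval of $\sigma$, at a radius of order $e^{HT}$. From there to $r_*$ we have $d\ln\nu/d\ln r=-k+{\cal O}(|\xi|+r^{-2})$. The integral of the error term is bounded by Eq.~\eqref{decay}. The remaining change of $\ln\nu$, up to a fixed time $u$, is bounded because the rays converge.

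The late-time image therefore has the following properties.
\begin{enumerate}[(i)]
\item Each compact subset of the nonempty open set $L^{-1}(\hat W_i)$ lies in $W_i(T)$ for all large $T$. Every one of the $N$ shadows keeps a finite size.
\item Each compact subset of the nonempty open set $L^{-1}(\hat B)$, or of the exterior of $\cal C$, is bright for all large $T$. The shadows never fill the shadow $\cal C$ of a single black hole of mass $M$, even in the limit.
\item For compact $Q\subset{\cal C}$ and $i\ne j$, the angle between $D_i(T)\cap Q$ and $D_j(T)\cap Q$ stays above a positive constant as $T\to\infty$. Otherwise Eq.~\eqref{main} would give a direction at which $\Psi\circ L$ equals both $\x_i$ and $\x_j$.
\item Light emitted by comoving sources at a fixed time $u$ and received in such a $Q$ has
\begin{align}
\ln(1+z_{\rm red})=\kappa T+{\cal O}(1).
\end{align}
\end{enumerate}

\subsection{Number of shadows}

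We can now answer the question of conservation raised in Ref.~\cite{OAN}. There are two natural ways to count shadows.

The first is to count the indices $i$ for which $D_i$ is nonempty. By Sec.~\ref{sec:white}, this number never decreases. Continue the world line \eqref{obs} to the past at constant $\x$. At early times $ur_i>1/H$ for all $i$, so the number is zero by Eq.~\eqref{bound}. At late times it is $N$ by (i).

The second is to count the connected components of the dark part of the sky. We have $\Psi(\om_o)\ne\x_j$ for all $j$ with at most one exception. Fix such a $j$ and a positive integer $m$. The map $L$ sends the concentric circles $\varphi(b)=2\pi,4\pi,\dots,2(m+1)\pi$ to $\om_o$. By Eq.~\eqref{main}, these circles miss $D_j(T)$ for large $T$. Each of the $m$ open annuli between them meets $L^{-1}(\hat W_j)$, and so meets $D_j(T)$ for large $T$ by (i). The number of components of $D_j(T)$ thus tends to infinity. The first of these secondary images are the ``eyebrows'' seen numerically in Refs.~\cite{Nitta,Yumoto}.

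\emph{Neither number is conserved}, although shadows of different black holes never merge.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Case of two identical particles}
\label{sec:two}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We finally determine the width of the gap in the setting of Refs.~\cite{Yumoto,OAN}. Two masses $M/2$ are placed at $(0,0,\pm l)$, and the observer \eqref{obs} is on the plane $z=0$.

The pattern on the sphere of generators is invariant under rotations about the $z$ axis, and reflection in the equator exchanges the two holes. Let $\vartheta_D$ and $\vartheta_W$ be the infima of the absolute latitude on $\hat D_1\cup\hat D_2$ and on $\hat W_1\cup\hat W_2$, respectively. By Eq.~\eqref{scale} they do not depend on $l$, so they are functions of $HM$ only. Equatorial generators stay in $z=0$ and are bright. Since the $\hat D_i$ are compact,
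\begin{align}
0<\vartheta_D\le\vartheta_W<\frac\pi2\qquad\text{for all}\quad 0<HM<\frac14 .
\end{align}

Consider the line on the sky which starts at the center of $\cal C$ and runs perpendicular to the plane $z=0$. Let $b_{\rm gap}(T)$ be the impact parameter of its first dark direction. This is the half-width of the central gap. The map $L$ sends the line to a meridian, so (i) and (ii) give
\begin{align}
0<\varphi^{-1}(\vartheta_D)\le\liminf_{T\to\infty}b_{\rm gap}\le\limsup_{T\to\infty}b_{\rm gap}\le\varphi^{-1}(\vartheta_W). \label{gap}
\end{align}
In Appendix~\ref{app:width} we prove that
\begin{align}
\lim_{HM\to0}\frac{\vartheta_D}{HM}=\lim_{HM\to0}\frac{\vartheta_W}{HM}=\beta_*\equiv\frac{4\sqrt2\,\pi}{\sinh(\sqrt2\,\pi)}\simeq0.418 . \label{beta}
\end{align}
For small $b$, Eq.~\eqref{lens} gives $\varphi=b\,(1/\Ro-1/R_o)[1+{\cal O}(b^2/b_c^2)]$. Hence, as $HM\to0$ and $M/R_o\to0$, both late-time limits in Eq.~\eqref{gap} satisfy
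\begin{align}
\frac{b_{\rm gap}}{b_c}=\left[\frac{\sqrt2\,\pi}{\sinh(\sqrt2\,\pi)}+o(1)\right]HM\simeq0.105\,HM .
\end{align}
For the value $HM=0.1$ used in Ref.~\cite{Yumoto}, the leading term is about one percent. We have no error bound at finite $HM$, but so narrow a gap could easily appear to be closing.

Farther along the same line, $L$ goes around a meridian circle infinitely often and meets both $\hat W_1$ and $\hat W_2$ on each turn. Higher-order images of the two holes therefore crowd together at the rim of $\cal C$. For this reason the restriction to compact $Q$ in (iii) cannot be dropped.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CONCLUDING REMARKS}
\label{sec:end}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By following rays to their past endpoints, we showed that shadows of different KT black holes never touch, for any configuration and any observer with $\tau<0$. The statement concerns different holes. Two images of the same hole can join, as in the ring found in Ref.~\cite{Yumoto}.

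After the coalescence, the image converges to a lensed picture of the sphere of horizon generators. An area inequality puts every white hole in this picture, and the gaps between them keep a finite width. A real detector will nevertheless end up seeing one dark disk. The cause is the redshift in the gaps, whose growth was found numerically in Ref.~\cite{OAN} and whose rate we have shown to be the final surface gravity.

Our proofs use the positive cosmological constant through Eq.~\eqref{tail}. They do not apply to asymptotically flat binaries, and it would be interesting to know whether Eq.~\eqref{main} has an analog there.

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rays near the final event horizon}
\label{app:gen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove (a)--(c) of Sec.~\ref{sec:horizon}. The argument is a direct version of the construction of unstable fibers in invariant manifold theory \cite{Fenichel}. The constant $C$ may change from line to line.

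For small $\xi$ we use $t=-\ln r$ as the parameter, with $dt=\cos\psi\,d\sigma$. The functions $v-M$ and $\G+M\om$ are $r^{-2}$ times smooth functions of $(1/r,\om)$. By the identities below Eq.~\eqref{xi}, the system \eqref{sys} takes the form
\begin{align}
\frac{d\xi}{dt}=-k\xi+F(t,\om,\xi),\qquad \frac{d\om}{dt}=h(\om,\xi).
\end{align}
For $|\xi|\le2\delta$ and $t\le t_*=-\ln r_*$, we have
\begin{align}
|F|+|\partial_{\om}F|\le C(|\xi|^2+e^{2t}),\quad
|\partial_\xi F|\le C(|\xi|+e^{2t}),\quad
|h|+|\partial_{\om}h|\le C|\xi|,\quad
|\partial_\xi h|\le C .
\end{align}
For small $\delta$ this gives $d|\xi|/dt\le-\frac k2|\xi|+Ce^{2t}$. If $r_*$ is large, a solution with $|\xi(t_0)|\le\delta$ therefore stays in $|\xi|\le2\delta$ up to $t_*$, and
\begin{align}
|\xi(t)|\le|\xi(t_0)|\,e^{-k(t-t_0)/2}+Ce^{2t}. \label{A1}
\end{align}
This proves (a).

Take two such solutions, and put $\eta=|\xi|+|\xi'|+e^{2t}$. For small $\delta$ and large $r_*$, their differences satisfy
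\begin{align}
\frac{d|\Delta\xi|}{dt}\le-\frac k2|\Delta\xi|+C\eta|\Delta\om|,\qquad
\left|\frac{d\Delta\om}{dt}\right|\le C|\Delta\xi|+C\eta|\Delta\om| . \label{A2}
\end{align}
Then $P=|\Delta\om|+(2C/k)|\Delta\xi|$ obeys $dP/dt\le C'\eta P$. By Eq.~\eqref{A1}, $\int_{t_0}^{t_*}\eta\,dt$ is bounded independently of $t_0$. Hence
\begin{align}
P(t)\le C\,P(t_0)\qquad(t_0\le t\le t_*), \label{A3}
\end{align}
however long the interval is.

Given $\omb$, consider the solutions that start with $(\xi,\om)=(0,\omb)$ at times $t_0\to-\infty$. By Eq.~\eqref{A1} and $|h|\le C|\xi|$, they all satisfy
\begin{align}
|\xi|+|\om-\omb|\le Ce^{2t}. \label{A4}
\end{align}
Apply Eq.~\eqref{A3} to two of them at the later starting time. This shows that they form a Cauchy family. Its limit is $\gamma_{\omb}$, which also obeys Eq.~\eqref{A4}. Letting $t_0\to-\infty$ in Eq.~\eqref{A3} gives uniqueness and Lipschitz dependence on $\omb$. This proves (b).

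To prove (c), compare the given rays with $\gamma_{\omb}$ by Eqs.~\eqref{A3} and \eqref{A4}. Their states at $r_*$ converge. By continuous dependence on initial data, so do their states at any fixed $u>0$.

We record two further facts for Appendix~\ref{app:width}. First, $\eta={\cal O}(e^{2t})$ for two generators. Integrating the two inequalities \eqref{A2} in turn from $t=-\infty$ gives
\begin{align}
|\Delta\xi|+|\Delta\om-\Delta\omb|\le Cr^{-2}|\Delta\omb| . \label{A5}
\end{align}
Second, Eqs.~\eqref{ray} and \eqref{sys} are regular at $H=0$, where $k=1$ and $\Ro=2M/(1+k)=M$. All the constants above, and those defining ${\cal T}_i$, can be chosen uniformly for small $H\ge0$. The generators are uniform limits of solutions which depend continuously on $H$, so they are continuous in $H$ too.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Width of the gap}
\label{app:width}
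%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we prove Eq.~\eqref{beta}. Set $M=l=1$. Consider generators with $\omb=(\cos\vartheta,0,\sin\vartheta)$, along a sequence with $H\to0$ and $\vartheta/H\to\beta\ge0$. It suffices to show that they are eventually bright if $\beta<\beta_*$, and that they eventually enter ${\cal T}_1$ for some values of $\beta$ arbitrarily close to $\beta_*$.

By symmetry these rays lie in the $(x,z)$ plane. Write $x=r\cos\theta$ and $z=r\sin\theta$, and define
\begin{align}
J=\frac{U^2}{u}(xn_z-zn_x).
\end{align}
Equation~\eqref{ray} implies $d(U^2\n)/ds=2U\nabla V+2HU^3\n$. We then find
\begin{align}
\frac{d\theta}{d\sigma}=\frac{Ja}{(a+v)^2},\qquad
\frac{d\ln u}{d\sigma}=\frac{H(a+v)^2}{a},\qquad
\frac{dJ}{d\sigma}=\frac{2(a+v)}{u}\,\partial_\theta V+\left[2H(a+v)-\frac{H(a+v)^2}{a}\right]J. \label{B1}
\end{align}
We follow the rays through three stages.

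\emph{Passage between the holes.} The rays converge to the equatorial generator with $H=0$. On it $u=0$, $x=-s$, $z=0$ and $V=(1+s^2)^{-1/2}$. We have $u=H\int_{-\infty}^sU^2ds$, and $U={\cal O}(1/r)$ uniformly on the incoming part. Hence
\begin{align}
\frac uH\to\frac\alpha2,\qquad \alpha=\pi+2\arctan s .
\end{align}

The pair $(z,n_z)$ satisfies exactly the linear system
\begin{align}
\frac{dz}{ds}=n_z,\qquad \frac{dn_z}{ds}=\frac2U\left[\frac{\partial_zV}{z}\,z-(\n\cdot\nabla V)\,n_z\right].
\end{align}
Its coefficients converge locally uniformly in $s$, because $V$ is even in $z$. Compare the ray with the equatorial generator by Eq.~\eqref{A5}. This shows that $(z,n_z)/H$ is bounded at $r_*$, and that $z/r=\sin\vartheta+{\cal O}(\vartheta r^{-2})$ on the incoming part. Any subsequential limit $Z$ of $z/H$ therefore satisfies
\begin{align}
Z''=\frac{2(2-s^2)}{(1+s^2)^2}Z+\frac{2s}{1+s^2}Z',\qquad \lim_{s\to-\infty}\frac Z{|s|}=\beta .
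\end{align}
The substitution $Z=(1+s^2)\zeta$ turns this equation into $d^2\zeta/d\alpha^2=\zeta/2$. Since $\alpha\simeq2/|s|$ as $s\to-\infty$, the unique solution is
\begin{align}
Z=\frac{\beta}{\sqrt2}(1+s^2)\sinh\frac{\alpha}{\sqrt2}. \label{B2}
\end{align}
At fixed $s$, $J$ thus converges to $2(Z-sZ')/[\alpha(1+s^2)]$. As $s\to\infty$, this tends to
\begin{align}
J_0=-\frac{\beta\sinh(\sqrt2\,\pi)}{\sqrt2\,\pi}=-\frac{4\beta}{\beta_*}.
\end{align}

\emph{Outward motion.} We start at a large fixed $s=s_1$, and follow the ray until $a$ reaches a small fixed value $a_1$. Initially, for small $H$,
\begin{align}
3H<u<4H,\qquad |J|<|J_0|+1 . \label{B3}
\end{align}
As long as these bounds hold, $a$ is comparable to $Hr$ and $|d\theta/d\sigma|\le CHr\le Ca_1$. For small $a_1$ we then have $dr/d\sigma\ge r/2$, so the stage lasts for a $\sigma$ interval of length ${\cal O}(\ln H^{-1})$.

By Eq.~\eqref{B2}, $|\theta-\pi|\le CHr$ holds initially, with $C$ independent of $s_1$. Since $r$ grows exponentially, integration of $d\theta/d\sigma$ preserves a bound of this form. We also have $\partial_\theta V={\cal O}(r^{-3}|\theta-\pi|)$. Equation~\eqref{B1} now gives
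\begin{align}
\left|\frac{d\ln u}{d\sigma}\right|+\left|\frac{dJ}{d\sigma}\right|\le C\left(\frac1r+H\right).
\end{align}
The total changes of $\ln u$ and $J$ are ${\cal O}(s_1^{-1}+H\ln H^{-1})$, so Eq.~\eqref{B3} holds throughout the stage. Let $H\to0$ and then $s_1\to\infty$. We find that at $a=a_1$ the rays are moving outward, with $r\to\infty$, $J\to J_0$ and $|\theta-\pi|\le Ca_1$.

\emph{Escape or return.} From there on, the rays converge on bounded intervals of $\sigma$ to an orbit of the one-particle system with $H=0$. On this orbit $J=J_0$ and
\begin{align}
\frac{da}{d\sigma}=\pm a\sqrt{1-\frac{J_0^2a^2}{(1+a)^4}},\qquad \frac{d\theta}{d\sigma}=\frac{J_0a}{(1+a)^2}.
\end{align}
Since $a_1$ can be arbitrarily small, it is the orbit which emerges from $a=0$ at $\theta=\pi$. The maximum of $a/(1+a)^2$ is $1/4$, attained at $a=1$.

If $\beta<\beta_*$, then $|J_0|<4$ and the orbit has no turning point. For small $H$, the ray reaches a state with large $r$, $a>3$ and $\x\cdot\n>0$. In such a state
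\begin{align}
\frac{d(\x\cdot\n)}{ds}\ge1-\frac{2|\G|}{a+v}>0 .
\end{align}
Hence $r$ and $a$ keep increasing, and the ray is bright. This proves $\liminf\vartheta_D/H\ge\beta_*$.

If $\beta>\beta_*$, the orbit turns at some $a_t<1$. It returns to $a=0$ with $\xi\to0$ and $\theta\to\pi-\Theta$, where
\begin{align}
\Theta=2\int_0^{a_t}\frac{|J_0|\,da}{\sqrt{(1+a)^4-J_0^2a^2}} .
\end{align}
The angle $\Theta$ is continuous in $\beta$. It diverges as $\beta\downarrow\beta_*$, because the radicand acquires a double zero at $a=1$. There are thus values of $\beta$ arbitrarily close to $\beta_*$ for which the orbit returns along the positive $z$ axis.

For such a $\beta$, the rays pass through states with $r\to\infty$, $\xi\to0$ and $\om\to(0,0,1)$. By Eq.~\eqref{A3} and the continuity in $H$, they then converge to the axial generator with $H=0$. This generator has $u=0$ and heads straight for $\x_1=(0,0,1)$, so it has $\xi_1=0$ and enters ${\cal T}_1$. The rays therefore enter ${\cal T}_1$ for small $H$. This proves $\limsup\vartheta_W/H\le\beta_*$. Since $\vartheta_D\le\vartheta_W$, Eq.~\eqref{beta} follows.

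\end{document}
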